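\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\FL}{F\mathbb L}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cofib}{Cofib}

\title{Frobenius--Witt cotangent complexes and the regularity of coherent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Shimada's regularity criterion from noetherian rings to coherent rings. If $R$ is a coherent regular local ring and $R/p$ is $F$-finite, then the Frobenius--Witt cotangent complex of $R$ is finite free. The converse holds when $R/p$ has finite dimension and finitely presented Frobenius map. Without assuming coherence, we show that the complex detects which $F$-finite local rings have a flat perfectoid cover. The proofs rest on a converse to the vanishing theorem for perfectoid rings. We also prove the criterion for finitely presented algebras over an arbitrary valuation ring.
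\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1969, E. Kunz \cite{Kun69} characterized the regular noetherian rings of characteristic $p$ by the flatness of the Frobenius map. In mixed characteristic, B. Bhatt, S. Iyengar and L. Ma \cite{BIM19} characterized regular noetherian rings by the existence of a flat perfectoid cover. A differential criterion was found by T. Saito \cite{Sai22}, who introduced the module $F\Omega_R$ of Frobenius--Witt differentials; see also \cite{HJ24,Tak26}. K. Shimada then defined the derived version $\FL_R$ of this module, showed that it vanishes for perfectoid rings, and deduced the following criterion.

\begin{theorem}[{\cite[Corollary 6.17]{Shi26}}]\label{thm:shi}
A $p$-torsionfree noetherian local ring $R$ with residue field $k$ of characteristic $p$, such that $R/p$ is $F$-finite, is regular if and only if $\FL_R$ is free over $R/p$ of rank $\dim R+\log_p[k:k^p]$.
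\end{theorem}

Z. Mao completed the noetherian case, and also treated one class of non-noetherian rings.

\begin{theorem}[{\cite[Theorems 5.2 and A.2]{Mao26}}]\label{thm:mao}
A noetherian ring $R$ with $p$ in its Jacobson radical is regular if and only if $\FL_R$ is flat over $R/^Lp$. For every valuation ring $V$, the complex $\FL_V$ is flat over $V/^Lp$.
\end{theorem}

The first assertion is compared with a prismatic criterion in \cite{IS26}. On the strength of Theorem \ref{thm:mao}, Mao suggested the flatness of $\FL_R$ as a substitute for regularity when $R$ is not noetherian.

There is a classical notion of regularity in that setting, due to J. Bertin \cite{Ber71}: a coherent local ring is \emph{regular} if each of its finitely generated ideals has finite projective dimension. Regular noetherian local rings, valuation rings, and filtered colimits of these along flat local maps are examples. In this paper, we show that $\FL_R$ detects this property.

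\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $(R,\m,k)$ be a coherent local ring of residue characteristic $p$. Assume that $R/p$ is $F$-finite and has finite Krull dimension. The following conditions are equivalent:
\begin{enumerate}
\item $R$ is regular,
\item $\FL_R$ is free over $R/^Lp$, and the Frobenius map of $R/p$ is finitely presented,
\item $\pi_1(\FL_R\otimes^L_{R/^Lp}k)=0$, and the Frobenius map of $R/p$ is finitely presented,
\item $R$ is a normal domain and $F\Omega_R$ is free over $R/p$,
\item there is a $p$-completely faithfully flat map from $R$ to a perfectoid ring.
\end{enumerate}
In this case $\FL_R$ has rank $\dim_k\m/\m^2+\log_p[k:k^p]$. The assumption on the dimension is used only to deduce $(1)$ from the other conditions.
\end{theorem}

A noetherian local ring is coherent and finite-dimensional, and its finite modules are finitely presented. Thus Theorem \ref{thm:intro} contains Theorem \ref{thm:shi}. The noetherian proofs use Cohen's structure theorem, or the fact that flatness can be tested on residue fields. Neither is available for coherent rings, whose maximal ideal may well be idempotent.

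Our method is to choose $x_1,\dots,x_n\in R$ whose differentials form a basis of $F\Omega_R\otimes k$, and to relate each condition to the ring $R_\infty=R[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]$. For noetherian rings, the use of such root extensions goes back to O. Gabber and L. Ramero \cite[\S 9.6]{GR18}. A large part of the argument does not need coherence.

\begin{theorem}[Theorem \ref{thm:kunz}]\label{thm:intro2}
Let $R$ be any local ring of residue characteristic $p$ such that $R/p$ is $F$-finite. Then $R$ has a $p$-completely faithfully flat map to a perfectoid ring if and only if $\FL_R$ is flat and the Frobenius map of $R/p$ is finitely presented.
\end{theorem}

This rests on the following converse to Shimada's vanishing theorem.

\begin{theorem}[Theorem \ref{thm:perfd}]
The derived $p$-completion of a $\Zp$-algebra $S$ is a perfectoid ring if and only if $\FL_S\simeq0$ and the Frobenius map of $S/p$ is finitely presented.
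\end{theorem}

Over a valuation ring, we need no assumption on the Frobenius map or on the dimension.

\begin{theorem}[Theorem \ref{thm:val}]
Let $R$ be a local ring of residue characteristic $p$ which is essentially of finite presentation over a valuation ring. Then $R$ is regular if and only if $\FL_R$ is flat over $R/^Lp$.
\end{theorem}

The proof starts from the second assertion of Theorem \ref{thm:mao}. Regular rings of this kind were studied by S. Lyu, who proved that their ordinary cotangent complex is flat in equal characteristic \cite[Theorem 6.1.2]{Lyu26}.

We do not know whether regularity is equivalent to the flatness of $\FL_R$ for \emph{every} coherent local ring. We do show that neither finiteness condition in Theorem \ref{thm:intro2} can be omitted.

\vspace{2mm}
\textbf{Structure of this paper}.
\begin{itemize}
\item Section 2 collects the facts on $\FL_R$ that we use.
\item Section 3 studies the effect of adjoining $p$-power roots.
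\item Section 4 proves the converse to the vanishing theorem.
\item Section 5 proves Theorems \ref{thm:intro} and \ref{thm:intro2}.
\item Section 6 treats algebras over valuation rings.
\item Section 7 gives two counterexamples and states the remaining question.
\end{itemize}

\vspace{2mm}
\textbf{Notations}. Throughout, $p$ is a prime number, rings are commutative $\Zp$-algebras, and local rings have residue characteristic $p$ unless they arise by localization. No ring is assumed to be noetherian. We write $R/^Lp=R\otimes^L_{\mathbb Z}\Fp$, and $\widehat R$ for the derived $p$-completion of $R$, which is an animated ring. Freeness and flatness of $\FL_R$ are always meant over $R/^Lp$. If $R$ is local with residue field $k$, we abbreviate $\FL_R\otimes^L_{R/^Lp}k$ to $\FL_R\otimes k$.

The Frobenius map is denoted by $F$. An $\Fp$-algebra $S$ is \emph{$F$-finite} if the $S$-module $F_*S$ is finitely generated, and its Frobenius map is \emph{finitely presented} if this module is. It is \emph{semiperfect} if $F$ is surjective. Perfectoid rings are those of \cite[Definition 3.5]{BMS18}; they are reduced. A \emph{perfectoid cover} of $R$ is a map to a perfectoid ring $P$ which is $p$-completely faithfully flat, that is, such that $P\otimes_R^LR/p$ is a faithfully flat $R/p$-module in degree zero.

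\section{Preliminaries on Frobenius--Witt cotangent complexes}

In this section, we recall the properties of $\FL_R$ and make two computations. The universal Frobenius--Witt derivation $w:R\to F\Omega_R$ satisfies
\[w(a+b)=w(a)+w(b)-\tfrac{(a+b)^p-a^p-b^p}{p}\,w(p),\qquad w(ab)=a^pw(b)+b^pw(a),\]
where the fraction is read as a polynomial over $\mathbb Z$. The $R/p$-module $F\Omega_R$ is generated by the image of $w$, and $w(a^p)=0$. For an ideal $I$, the module $F\Omega_{R/I}$ is the quotient of $F\Omega_R\otimes_RR/I$ by the submodule generated by $w(I)$ (\cite[Proposition 2.3]{Sai22}).

We use the following results of \cite[Sections 4--6]{Shi26}, which hold for animated rings.
\begin{itemize}
\item[(P1)] $\FL_A$ is connective and $\pi_0\FL_A=F\Omega_{\pi_0A}$.
\item[(P2)] A map $A\to B$ induces a fiber sequence $\FL_A\otimes_A^LB\to\FL_B\to F^*\mathbb L_{(B/^Lp)/(A/^Lp)}$. In particular, $\FL$ commutes with localization and $\FL_A\simeq\FL_{\widehat A}$.
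\item[(P3)] The functor $A\mapsto(A,\FL_A)$ preserves filtered colimits and pushouts.
\item[(P4)] $\FL_{\Zp}$ is free on $w(p)$, and $\FL_{A[X]}$ is the direct sum of $\FL_A\otimes_AA[X]$ and a free module on $w(X)$.
\item[(P5)] If $A$ is a perfect $\delta$-ring, then $\FL_A$ is free on $w(p)$ and $w(a)=\delta(a)w(p)$. If $A$ is perfectoid, then $\FL_A\simeq0$.
\end{itemize}
We also use the following fact, valid over any local ring (\cite[Theorem 7.10]{Mat86}).
\begin{itemize}
\item[(P6)] Elements of a flat module which are linearly independent modulo the maximal ideal are linearly independent. In particular, finitely generated flat modules are free.
\end{itemize}

\begin{lemma}\label{lem:fiber}
Let $(R,\m,k)$ be a local ring.
\begin{enumerate}
\item The sequence $0\to F^*(\m/\m^2)\xrightarrow{w}F\Omega_R\otimes k\to F^*\Omega_{k/\Fp}\to0$ is exact.
\item Suppose that $R=Q/I$, where $(Q,\n,k)$ is a local ring such that $\FL_Q$ is flat. Then
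\[\pi_1(\FL_R\otimes k)\cong F^*\big((I\cap\n^2)/\n I\big).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is \cite[Proposition 2.6]{Sai22}.

(2). Apply (P2) to $\Fp\to k$ and to $R\to k$, and change the base along $k/^Lp\to k$. Since $\FL_{\Fp}\simeq0$, we obtain a fiber sequence
\[\FL_R\otimes k\to F^*\mathbb L_{k/\Fp}\to F^*\mathbb L_{k/R}.\]
The middle term is concentrated in degree zero. Hence $\pi_1(\FL_R\otimes k)\cong F^*\pi_2\mathbb L_{k/R}$; compare \cite[Lemma 5.1]{Mao26}. The same formula for $Q$ gives $\pi_2\mathbb L_{k/Q}=0$. The transitivity sequence of $Q\to R\to k$ now identifies $\pi_2\mathbb L_{k/R}$ with the kernel of $I/\n I\to\n/\n^2$.
\end{proof}

\begin{definition}
For a ring $R$, a sequence $\mathbf x=(x_1,\dots,x_n)$ in $R$ and $m\ge0$, we put
\[R_m:=R\otimes_{\Zp[X_1,\dots,X_n]}\Zp[X_1^{1/p^m},\dots,X_n^{1/p^m}],\qquad R_\infty:=\operatorname{colim}_mR_m,\]
where $X_i\mapsto x_i$. We also put
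\[C_{\mathbf x}:=\Cofib\big((R/^Lp)^{\oplus n}\xrightarrow{(w(x_1),\dots,w(x_n))}\FL_R\big).\]
\end{definition}

For $m\le m'\le\infty$, the ring $R_{m'}$ is a free $R_m$-module. If $R$ is local, then so are all these rings.

\begin{lemma}\label{lem:push}
With this notation, the following hold.
\begin{enumerate}
\item $\FL_{R_\infty}\simeq C_{\mathbf x}\otimes_RR_\infty$.
\item For $1\le m<\infty$, the complex $\FL_{R_m}$ is the direct sum of $C_{\mathbf x}\otimes_RR_m$ and a free module on the elements $w(x_i^{1/p^m})$.
\item If $f\in R$ is a non-zerodivisor, then $\FL_{R/f}\simeq C_{(f)}\otimes_R^LR/f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each ring has the form $R\otimes^L_{\Zp[X]}B$, where $B$ is $\Zp[X^{1/p^\infty}]$, $\Zp[X^{1/p^m}]$ or $\Zp[X]/(X)$. The complex $\FL_{\Zp[X]}$ is free on $w(p)$ and the $w(X_i)$. The complex $\FL_B$ is free on $w(p)$, together with the $w(X_i^{1/p^m})$ in the second case. In all cases $w(X_i)=0$ in $F\Omega_B$. The assertions follow by forming the pushout in (P3).
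\end{proof}

\section{Adjoining $p$-power roots}

In this section, we compare a local ring $R$ with the rings $R_m$. The first result holds for arbitrary modules. Its proof adapts Lech's argument on independent elements \cite{Lec64}, which also underlies Kunz's theorem.

\begin{prop}\label{pro:root}
Let $(R,\m,k)$ be a local ring. Let $\mathbf x$ be a sequence such that $w(x_1),\dots,w(x_n)$ are linearly independent in $F\Omega_R\otimes k$, and let $k_m$ be the residue field of $R_m$. For every $m<\infty$, every $R_m$-module $M$ and every $i\ge1$, we have
\[\Tor_i^R(k,M)=0\quad\Longrightarrow\quad\Tor_i^{R_m}(k_m,M)=0.\]
\end{prop}
\begin{proof}
Suppose that we adjoin a $p$-th root of one $x_j$ and replace $x_j$ by this root. By Lemma \ref{lem:push} (2), the new sequence satisfies the hypothesis in the new ring. It therefore suffices to treat $R'=R[y]/(y^p-x)$, where $w(x)\ne0$ in $F\Omega_R\otimes k$. Free $R'$-modules are free over $R$, so by passing to a syzygy of $M$ over $R'$ we may assume that $i=1$.

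Put $B=R'/\m R'$ and $\overline M=M/\m M$. Then $\Tor_1^{R'}(B,M)=\Tor_1^R(k,M)=0$. If the image of $x$ in $k$ is not a $p$-th power, then $B$ is the residue field of $R'$ and we are done.

Otherwise, write $x=a^p+t$ with $a\in R$ and $t\in\m$. Then $w(t)=w(x)\neq0$ in $F\Omega_R\otimes k$, so $t\notin\m^2$. Put $z=y-a$. We have $B=k[z]/(z^p)$, and
\[t=(z+a)^p-a^p=z(z^{p-1}+pu)\]
for some $u\in R'$. Choose an $R$-linear map $\lambda:\m\to k$ with $\lambda(t)=1$. Since $\Tor_1^R(k,M)=0$, we have $\m M\cong\m\otimes_RM$. Thus $\lambda$ induces an $R'$-linear map $\lambda_M:\m M\to\overline M$, and $\lambda_M(tb)=\overline b$ for all $b\in M$.

Suppose that $z^{p-1}\overline b=0$. Then $c=(z^{p-1}+pu)b$ lies in $\m M$, and
\[\overline b=\lambda_M(tb)=z\lambda_M(c).\]
So the kernel of $z^{p-1}$ on $\overline M$ is $z\overline M$. If $z$ kills an element $z^j\overline b$ with $j\le p-2$, then $z^{p-1}\overline b=0$, and hence this element lies in $z^{j+1}\overline M$. By induction on $j$, the kernel of $z$ is $z^{p-1}\overline M$. This says that $\Tor_1^B(k,\overline M)=0$. We conclude by the exact sequence
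\[k\otimes_B\Tor_1^{R'}(B,M)\to\Tor_1^{R'}(k,M)\to\Tor_1^B(k,\overline M)\to0.\qedhere\]
\end{proof}

Over a coherent local ring, a finitely presented module $M$ has a minimal resolution by finite free modules. Hence $M$ has projective dimension $<i$ if and only if $\Tor_i(k,M)=0$. The ring is regular if and only if every such $M$ has finite projective dimension. A coherent regular local ring is a normal domain (\cite{Ber71}, \cite[\S 6.2]{Gla89}).

\begin{coro}\label{cor:root}
In the situation of Proposition \ref{pro:root}, assume that $R$ is coherent and regular. Then $R_m$ is coherent and regular for all $m<\infty$. In particular, $R_m$ and $R_\infty$ are normal domains.
\end{coro}
\begin{proof}
Since $R_m$ is finite free over $R$, it is coherent, and its finitely presented modules are finitely presented over $R$. Now apply Proposition \ref{pro:root}.
\end{proof}

Next, we assume that $R/p$ is $F$-finite. Then $\Omega_{(R/p)/\Fp}$ is finitely generated. So is $F\Omega_R$, by the exact sequence
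\begin{equation}\label{eq:right}
R/p\xrightarrow{w(p)}F\Omega_R\to F^*\Omega_{(R/p)/\Fp}\to0
\end{equation}
obtained from (P2), in which $w(x)$ maps to $dx$.

\begin{definition}
Let $(R,\m,k)$ be a local ring such that $R/p$ is $F$-finite. A \emph{system of coordinates} of $R$ is a sequence $\mathbf x$ such that $w(x_1),\dots,w(x_n)$ is a basis of $F\Omega_R\otimes k$.
\end{definition}

Such a system exists, and $n=\dim_k\m/\m^2+\log_p[k:k^p]$ by Lemma \ref{lem:fiber} (1).

\begin{lemma}\label{lem:coord}
Let $R$ be a local ring such that $R/p$ is $F$-finite, and let $\mathbf x$ be a system of coordinates.
\begin{enumerate}
\item $F\Omega_{R_\infty}=0$, and $R_\infty/p$ is semiperfect.
\item The Frobenius map of $R/p$ is finitely presented if and only if the kernel of the Frobenius map of $R_\infty/p$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
Nakayama's lemma gives $\pi_0C_{\mathbf x}=0$. Hence $F\Omega_{R_\infty}=0$ by Lemma \ref{lem:push}.

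Put $S=R/p$, and let $\phi:R_1/p\to S$ be the ring map $a\mapsto a^p$. Its image $S'=S^p[\mathbf x]$ is a local ring $(S',\m',k')$, over which $S$ is finite. By \eqref{eq:right} and Nakayama's lemma, $\Omega_{S/S'}=0$. So the finite local $k'$-algebra $S/\m'S$ is a separable field extension of $k'$. It is also purely inseparable, hence equal to $k'$. By Nakayama's lemma again, $\phi$ is surjective. Let $N$ be its kernel.

The Frobenius map of $\Fp[X^{1/p^\infty}]$ is bijective and carries $\Fp[X^{1/p}]$ onto $\Fp[X]$. It follows that the Frobenius map of $R_\infty/p$ is the base change of $\phi$ along the faithfully flat map $R_1/p\to R_\infty/p$. Therefore it is surjective, and its kernel is finitely generated if and only if $N$ is. Finally, $F_*S\cong(R_1/p)/N$ as $S$-modules, and $R_1/p$ is finite free over $S$. Thus $N$ is finitely generated if and only if $F_*S$ is finitely presented.
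\end{proof}

\section{A converse to the vanishing for perfectoid rings}

In this section, we characterize perfectoid rings by means of $\FL$. Let $S$ be a ring such that $S/p$ is semiperfect. We write
\[S^\flat=\lim_FS/p,\qquad J=\ker(S^\flat\to S/p),\qquad N=\ker(F:S/p\to S/p).\]
The $e$-th projection $S^\flat\to S/p$ is surjective with kernel $J^{[p^e]}=F^e(J)$. Consequently $S^\flat=\lim_eS^\flat/J^{[p^e]}$, the ideal $J$ lies in the Jacobson radical of $S^\flat$, and the projection for $e=1$ identifies $J/J^{[p]}$ with $N$.

\begin{lemma}\label{lem:semi}
Let $S$ be a ring such that $S/p$ is semiperfect and $F\Omega_S=0$. There exist an element $d\in J$, a perfectoid ring $P_0$ with $P_0/p=S^\flat/d$, and a map $P_0\to\widehat S$ which is surjective on $\pi_0$ and induces the projection $S^\flat/d\to S/p$.
\end{lemma}
\begin{proof}
Put $W=W(S^\flat)$. Since $\mathbb L_{W/\mathbb Z}\otimes^L_{\mathbb Z}\Fp\simeq0$, the map $W\to S/p$ lifts uniquely to $S/^Lp^j$ for each $j$. This gives Fontaine's map $\theta:W\to\widehat S$. It is surjective on $\pi_0$ by the derived Nakayama lemma. Let $\mathfrak a$ be the kernel of $\pi_0\theta$.

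By (P1), (P2) and (P5), the module $F\Omega_S=F\Omega_{W/\mathfrak a}$ is the quotient of $S/p$ by the ideal generated by the image of
\[\mathfrak a\to S/p,\qquad a\mapsto\theta(\delta(a)).\]
This map is additive and sends $ba$ to $\theta(b)^p\theta(\delta(a))$ for $b\in W$. As $S/p$ is semiperfect, its image is already an ideal. Since $F\Omega_S=0$, some $\xi\in\mathfrak a$ is sent to $1$. The kernel of $W\to S/p$ lies in the Jacobson radical, so $\delta(\xi)$ is a unit.

Let $d\in J$ be the image of $\xi$. The ring $S^\flat=\lim_eS^\flat/J^{[p^e]}$ is derived $d$-complete, so $W$ is derived $(p,\xi)$-complete. Hence $(W,(\xi))$ is a perfect prism and $P_0=W/\xi=W/^L\xi$ is perfectoid (\cite[Lemma 2.34 and Theorem 3.10]{BS22}). A nullhomotopy of $\theta(\xi)$ gives the required map.
\end{proof}

\begin{prop}\label{pro:perfd}
Let $S$ be a ring such that $S/p$ is semiperfect, $N$ is finitely generated and $F\Omega_S=0$. Assume one of the following:
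\begin{enumerate}
\item $\pi_1\FL_S=0$,
\item $S$ is local with residue field $k$, the ideal $S[p]$ is finitely generated, and $\pi_1(\FL_S\otimes k)=0$.
\end{enumerate}
Then $\widehat S$ is a perfectoid ring.
\end{prop}
\begin{proof}
Take $d$ and $P_0$ as in Lemma \ref{lem:semi}. We first note that
\begin{equation}\label{eq:principal}
J=(d)+J^{[p]}\quad\Longrightarrow\quad J=(d).
\end{equation}
Indeed, the left-hand side gives $J^{[p^e]}=(d^{p^e})+J^{[p^{e+1}]}$ for all $e$. So each element of $J$ can be written as $\sum_{e\ge0}c_ed^{p^e}=d\sum_{e\ge0}c_ed^{p^e-1}$, where both series converge in $\lim_eS^\flat/J^{[p^e]}$.

Let $\mathfrak f$ be the fiber of $P_0\to\widehat S$. This map is surjective on $\pi_0$, and $\widehat S$ is concentrated in degrees $0$ and $1$. Hence $\mathfrak f$ is a derived $p$-complete module in degree zero, and it suffices to show that $H=\mathfrak f/p\mathfrak f$ vanishes. The $S^\flat/d$-module $H$ is $\pi_0$ of the fiber of $P_0/^Lp\to S/^Lp$. Thus there is an exact sequence
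\begin{equation}\label{eq:H}
S[p]\to H\to J/(d)\to0.
\end{equation}
Put $\mathbb L=\mathbb L_{(S/^Lp)/(P_0/^Lp)}$. By the connectivity estimate for cotangent complexes (\cite[Proposition 25.3.6.1]{Lur18}), we have $\pi_0\mathbb L=0$ and $\pi_1\mathbb L=H/JH$. By (P2) and (P5), we have $\FL_S\simeq F^*\mathbb L$. Therefore
\[\pi_1\FL_S\cong(H/JH)\otimes_{S/p,F}S/p.\]

Assume (1). Since $F$ is surjective with nilpotent kernel $N$, we get $H=JH$. By \eqref{eq:H}, $J=(d)+J^2$, and hence $J=(d)+J^s$ for all $s$. For large $s$ we have $J^s\subseteq J^{[p]}$, again because $N$ is nilpotent. So $J=(d)$ by \eqref{eq:principal}, and $H=dH=0$.

Assume (2). Then $S^\flat$ is local. As $\pi_0\FL_S=0$, we have $\pi_1(\FL_S\otimes k)\cong F^*(H\otimes k)$, so $H\otimes k=0$. The module $J/((d)+J^{[p]})$ is a quotient of $H$, and it is finitely generated because $N$ is. It vanishes by Nakayama's lemma, so $J=(d)$ by \eqref{eq:principal}. Now \eqref{eq:H} shows that $H$ is finitely generated. Hence $H=0$.
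\end{proof}

\begin{theorem}\label{thm:perfd}
For a ring $S$, the following conditions are equivalent:
\begin{enumerate}
\item $\widehat S$ is a perfectoid ring,
\item $\FL_S\simeq0$, and the Frobenius map of $S/p$ is finitely presented,
\item $\pi_0\FL_S=\pi_1\FL_S=0$, and the Frobenius map of $S/p$ is finitely presented.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. The vanishing follows from (P2) and (P5). The ring $S/p$ is the quotient of a perfect ring by one element $d$, so its Frobenius map is surjective with kernel $(d^{1/p})$.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. At each prime containing $p$, the empty sequence is a system of coordinates. So $S/p$ is semiperfect by Lemma \ref{lem:coord}. Since $F_*(S/p)\cong(S/p)/N$ is finitely presented, $N$ is finitely generated. Now apply Proposition \ref{pro:perfd}.
\end{proof}

\section{Perfectoid covers and the regularity criterion}

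In this section, we prove the main theorem. We begin with the part that does not involve coherence. If $R\to P$ is a perfectoid cover and $M$ is an $R/p^j$-module, then $P\otimes_R^LM$ is concentrated in degree zero, by d\'evissage. It follows that $P/p^j$ is faithfully flat over $R/p^j$.

\begin{theorem}\label{thm:kunz}
Let $(R,\m,k)$ be a local ring such that $R/p$ is $F$-finite, and let $\mathbf x$ be a system of coordinates. The following conditions are equivalent:
\begin{enumerate}
\item $\FL_R$ is flat, and the Frobenius map of $R/p$ is finitely presented,
\item $\widehat{R_\infty}$ is a perfectoid ring,
\item $R$ has a perfectoid cover.
\end{enumerate}
If they hold, then $\FL_R$ is free with basis $w(x_1),\dots,w(x_n)$.
\end{theorem}
\begin{proof}
$(1)\Leftrightarrow(2)$. Since $F\Omega_R$ is finitely generated, (P6) shows that $\FL_R$ is flat if and only if it is free on the $w(x_i)$, that is, if and only if $C_{\mathbf x}\simeq0$. By Lemma \ref{lem:push}, this is equivalent to $\FL_{R_\infty}\simeq0$. The equivalence and the last assertion now follow from Lemma \ref{lem:coord} and Theorem \ref{thm:perfd}.

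$(2)\Rightarrow(3)$. This holds because $R_\infty$ is faithfully flat over $R$.

$(3)\Rightarrow(2)$. Let $R\to P$ be a perfectoid cover. By Andr\'e's flatness lemma \cite[Theorem 7.14]{BS22}, $P$ has a perfectoid cover in which every element admits compatible $p$-power roots. So we may assume that $P$ is an $R_\infty$-algebra.

We claim that $R_\infty/p^j\to P/p^j$ is injective for every $j$. Fix $m<\infty$, and let $B$ be the artinian local ring $R_m/\m R_m$. Since $\Tor_1^R(k,P)=0$, Proposition \ref{pro:root} gives $\Tor_1^{R_m}(k_m,P)=0$. Its quotient $\Tor_1^B(k_m,P/\m P)$ vanishes as well. Hence $P/\m P$ is a free $B$-module. It is nonzero, so $B\to P/\m P$ is injective. Thus a basis of $R_m$ over $R$ has linearly independent image in $P/\m P$. By (P6) for the flat $R/p^j$-module $P/p^j$, the map $R_m/p^j\to P/p^j$ is injective. The claim follows by letting $m$ grow.

Tensoring the complex $R\xrightarrow{p^j}R$ with $P$ gives $R[p^j]\otimes_RP\cong P[p^j]$. Since $P$ is reduced, $P[p^j]=P[p]$. Faithful flatness then gives $R[p^j]=R[p]$, and the same holds for $R_\infty$. Therefore $S=\widehat{R_\infty}$ is the classical $p$-completion of $R_\infty$, and $S\to P$ is injective by the claim.

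By Lemmas \ref{lem:coord} and \ref{lem:semi}, $S$ is a $p$-complete quotient of a perfectoid ring. Such a ring has an initial map $S\to S_{\mathrm{perfd}}$ to a perfectoid ring, and this map is surjective (\cite[Corollary 7.3 and Theorem 7.4]{BS22}). The injection $S\to P$ factors through it, so $S=S_{\mathrm{perfd}}$.
\end{proof}

The next result produces perfectoid covers without assuming that the Frobenius map is finitely presented.

\begin{lemma}\label{lem:closed}
In the situation of Theorem \ref{thm:kunz}, the ring $\widehat{R_\infty}$ is perfectoid in each of the following cases:
\begin{enumerate}
\item $p=0$ in $R$, and $R_\infty$ is reduced,
\item $R$ is $p$-torsionfree, and $R_\infty$ is integrally closed in $R_\infty[1/p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $S=R_\infty$. By Lemma \ref{lem:coord}, $S/p$ is semiperfect. In the first case, $S$ is therefore perfect.

In the second case, $\widehat S$ is $p$-torsionfree, and it is a quotient of a perfectoid ring by Lemma \ref{lem:semi}. So some unit multiple of $p$ has a $p$-th root in $\widehat S$ (\cite[Lemma 3.9]{BMS18}). Approximating this root modulo $p^2$, we find $\varpi\in S$ with $\varpi^p=pu$, where $u$ is a unit of the local ring $S$. If $a^p\in\varpi^pS$, then $a/\varpi\in S[1/p]$ is integral over $S$, so $a\in\varpi S$. Hence $F:S/\varpi\to S/\varpi^p$ is bijective. As $\varpi$ is a non-zerodivisor in $\widehat S$, this implies that $\widehat S$ is perfectoid (\cite[Lemma 3.10]{BMS18}).
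\end{proof}

To verify the second condition for normal rings, we need a known fact from multiplicative ideal theory. We include its short proof.

\begin{lemma}\label{lem:valuation}
Let $R$ be a coherent normal domain with fraction field $K$. Let $\zeta\in K\setminus R$, and let $\q$ be a prime minimal over $\{r\in R\mid r\zeta\in R\}$. Then $R_\q$ is a valuation ring.
\end{lemma}
\begin{proof}
We may assume that $R=R_\q$. Let $I$ be a nonzero finitely generated ideal. By coherence, $I^{-1}=\operatorname{Hom}_R(I,R)$ and $\mathfrak c=II^{-1}$ are finitely generated. Suppose that $\mathfrak c\subseteq\q$. Then $\mathfrak c^s\zeta\subseteq R$ for some least $s\ge1$. Choose $\eta\in\mathfrak c^{s-1}\zeta$ with $\eta\notin R$. We have $\eta II^{-1}\subseteq R$, so $\eta I^{-1}\subseteq I^{-1}$. Thus $\eta$ is integral over $R$, a contradiction. Hence $I$ is invertible, and so principal.
\end{proof}

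\begin{prop}\label{pro:normal}
Let $R$ be a coherent normal local domain such that $R/p$ is $F$-finite and $F\Omega_R$ is free over $R/p$. Then $R$ has a perfectoid cover.
\end{prop}
\begin{proof}
Let $\mathbf x$ be a system of coordinates. The $w(x_i)$ form a basis of $F\Omega_R$, so $\mathbf x$ is a system of coordinates of $R_\q$ for every prime $\q$ containing $p$. We verify the hypothesis of Lemma \ref{lem:closed}.

If $p=0$ in $R$, apply Corollary \ref{cor:root} to the fraction field $K$. It shows that $R_\infty\subseteq R_\infty\otimes_RK$ is a domain.

Assume that $p\ne0$ in $R$. Suppose that $z\in R_m[1/p]$ is integral over $R_m$ and does not lie in $R_m$. In a basis of $R_m$ over $R$, some coefficient $\zeta\in R[1/p]$ of $z$ does not lie in $R$. Choose $\q$ as in Lemma \ref{lem:valuation}; it contains $p$. The valuation ring $R_\q$ is coherent and regular, so $R_m\otimes_RR_\q$ is a normal domain by Corollary \ref{cor:root}. It therefore contains $z$. This gives $\zeta\in R_\q$, contrary to the choice of $\q$. So $R_m$ is integrally closed in $R_m[1/p]$ for all $m<\infty$, and hence for $m=\infty$.
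\end{proof}

It remains to pass from a perfectoid cover to regularity. The first step below is the argument of \cite{BIM19}. It applies only to primes that are minimal over a finitely generated ideal, and the maximal ideal need not be of this kind.

\begin{prop}\label{pro:descent}
Let $(R,\m,k)$ be a coherent local ring such that $R/p$ has finite Krull dimension. If $R$ has a perfectoid cover $P$, then $R$ is regular.
\end{prop}
\begin{proof}
Let $M$ be a finitely presented $R$-module. We first show that if a prime $\pp$ is minimal over $I=(p,f_1,\dots,f_r)$, then
\begin{equation}\label{eq:bound}
\Tor_i^R(M,k(\pp))=0\qquad\text{for }i>r+1.
\end{equation}
The ideal $\sqrt{pP}$ is flat over $P$, and the quotient by it is perfect. In a perfect ring, the radical of a principal ideal is again flat with perfect quotient (\cite[Section 3]{BIM19}). Hence $T=P/\sqrt{IP}$ has flat dimension at most $r+1$ over $P$.

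The homology groups of $M/^Lp$ are $R/p$-modules, so $(M/^Lp)\otimes_R^LP$ is concentrated in degrees $0$ and $1$. Consequently
\[(M/^Lp)\otimes_R^LT\simeq(M\otimes_R^LT)\oplus(M\otimes_R^LT)[1]\]
is concentrated in degrees $\le r+2$. Thus $\Tor_i^R(M,T)=0$ for $i>r+1$. Since $T$ is reduced and $\pp$ is minimal over $I$, the ring $T_\pp$ is a $k(\pp)$-algebra. It is nonzero by faithful flatness. This proves \eqref{eq:bound}.

Let $Z_i$ be the set of primes $\pp\ni p$ with $\Tor_i^R(M,k(\pp))\ne0$. This condition says that $M_\pp$ has projective dimension $\ge i$, so $Z_{i+1}\subseteq Z_i$. Choose a resolution $(E_\bullet,\partial)$ of $M$ by finite free modules. Then $Z_i$ is the zero set of a finitely generated ideal, namely the one generated by $p$ and the minors of size $\operatorname{rank}E_i$ of $\partial_i\oplus\partial_{i+1}$. By \eqref{eq:bound}, there are integers $i_0<i_1<\cdots$ such that $Z_{i_{j+1}}$ contains no minimal element of $Z_{i_j}$.

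Suppose that $M$ has infinite projective dimension. Then $\m\in Z_i$ for all $i$. Given $s\ge1$, put $\pp_s=\m$. For $j=s-1,\dots,0$, choose a minimal element $\pp_j$ of $Z_{i_j}$ contained in $\pp_{j+1}$. Since $\pp_{j+1}\in Z_{i_{j+1}}$, we have $\pp_j\ne\pp_{j+1}$. So $\dim R/p\ge s$ for every $s$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(R,\m,k)$ be a coherent local ring such that $R/p$ is $F$-finite. The conditions of Theorem \ref{thm:intro} satisfy
\[(1)\Rightarrow(4)\Rightarrow(5)\Leftrightarrow(2)\Leftrightarrow(3),\]
and each of them implies that $\FL_R$ is free of rank $\dim_k\m/\m^2+\log_p[k:k^p]$. If $R/p$ has finite Krull dimension, then all five conditions are equivalent.
\end{theorem}
\begin{proof}
Fix a system of coordinates $\mathbf x$. Theorem \ref{thm:kunz} gives $(2)\Leftrightarrow(5)$ and the rank. The implication $(2)\Rightarrow(3)$ is clear.

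$(3)\Rightarrow(5)$. Since $\mathbf x$ is a system of coordinates, $\pi_1(C_{\mathbf x}\otimes k)\cong\pi_1(\FL_R\otimes k)=0$. By Lemma \ref{lem:push}, $\pi_1(\FL_{R_\infty}\otimes k_\infty)=0$, where $k_\infty$ is the residue field of $R_\infty$. The ideal $R_\infty[p]=R[p]\otimes_RR_\infty$ is finitely generated because $R$ is coherent. By Lemma \ref{lem:coord} and Proposition \ref{pro:perfd}, the ring $\widehat{R_\infty}$ is perfectoid.

$(1)\Rightarrow(4)$. The rings $R$ and $R_\infty$ are normal domains by Corollary \ref{cor:root}. So $\widehat{R_\infty}$ is perfectoid by Lemma \ref{lem:closed}, and $F\Omega_R$ is free by Theorem \ref{thm:kunz}.

Finally, $(4)\Rightarrow(5)$ is Proposition \ref{pro:normal}. If $\dim R/p<\infty$, then $(5)\Rightarrow(1)$ is Proposition \ref{pro:descent}.
\end{proof}

\section{The regularity criterion over valuation rings}

In this section, no ring is assumed to be $F$-finite. The following proposition applies to every coherent regular local ring. Its proof uses Tate's complex \cite{Tat57} and Eisenbud's operators \cite{Eis80}.

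\begin{prop}\label{pro:tate}
Let $(R,\m,k)$ be a local ring in which every finitely generated ideal has finite flat dimension. Then $\pi_1(\FL_R\otimes k)=0$.
\end{prop}
\begin{proof}
Write $R=Q/I$, where $(Q,\n,k)$ is a localization of a polynomial $\Zp$-algebra, possibly in infinitely many variables. Then $\FL_Q$ is free. Suppose that the assertion fails. By Lemma \ref{lem:fiber} (2), there are an element $f=\sum_{i=1}^sa_ib_i\in I$ with $a_i,b_i\in\n$ and a $Q$-linear map $\lambda:I\to k$ with $\lambda(f)=1$.

Let $E$ be a complex of free $R$-modules. Lift it to a graded free $Q$-module $\widetilde E$ with a map $\partial$ of degree $-1$. Then $\partial^2$ takes values in $I\widetilde E=I\otimes_Q\widetilde E$. Composing with $\lambda$ gives a chain map $\chi:E\otimes k\to E\otimes k$ of degree $-2$. On homology, $\chi$ is natural in $E$. Indeed, if $g$ lifts a chain map, then $h=\partial g-g\partial$ has coefficients in $I$, and $\partial^2g-g\partial^2=\partial h+h\partial$.

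Let $\widetilde T$ be the tensor product of the exterior $Q$-algebra on $e_1,\dots,e_s$ in degree $1$ and the divided power $Q$-algebra on $u$ in degree $2$. Let $\partial$ be the derivation with
\[\partial e_i=a_i,\qquad\partial u^{(j)}=\Big(\sum_ib_ie_i\Big)u^{(j-1)}.\]
Then $\partial^2e_i=0$ and $\partial^2u^{(j)}=fu^{(j-1)}$. So $T=\widetilde T\otimes_QR$ is a complex, with $H_0(T)=M:=R/(a_1,\dots,a_s)$. The differential of $T\otimes k$ is zero, and $\chi^j(u^{(j)})=1$.

Map $T$ to a free resolution of $M$, lifting the identity of $M$. By naturality,
\[\chi^j:\Tor_{2j}^R(M,k)\to\Tor_0^R(M,k)=k\]
is nonzero for all $j$. This contradicts the hypothesis.
\end{proof}

\begin{theorem}\label{thm:val}
Let $(Q,\n,k)$ be a coherent regular local ring such that $\FL_Q$ is flat. Let $R=Q/I$, where $I\subseteq\n$ is finitely generated. The following conditions are equivalent:
\begin{enumerate}
\item $R$ is regular,
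\item $\FL_R$ is flat,
\item $\pi_1(\FL_R\otimes k)=0$.
\end{enumerate}
This applies to every local ring $R$ that is essentially of finite presentation over a valuation ring.
\end{theorem}
\begin{proof}
Proposition \ref{pro:tate} gives $(1)\Rightarrow(3)$, and $(2)\Rightarrow(3)$ is clear.

For the converse implications, we first show that $Q'=Q/f$ satisfies the hypotheses on $Q$ whenever $f\in\n\setminus\n^2$. The ring $Q'$ is coherent, and $f$ is a non-zerodivisor since $Q$ is a domain. As in Nagata's classical argument, the map $k\to\n/f\n$ sending $1$ to $f$ is split by a linear form on $\n/\n^2$. So for a finitely presented $Q'$-module $M$, the group $\Tor_i^{Q'}(k,M)$ is a direct summand of
\[\Tor_i^{Q'}(\n/f\n,M)\cong\Tor_i^Q(\n,M),\]
which vanishes for large $i$. Hence $Q'$ is regular.

By Lemma \ref{lem:push} (3), the base change of $\FL_{Q'}$ to $Q'/p$ is the cofiber of
\[w(f):Q'/p\to F\Omega_Q\otimes_QQ'.\]
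The target is flat over $Q'/p$, and $w(f)$ is nonzero modulo $\n$ by Lemma \ref{lem:fiber} (1). By (P6), the map is injective modulo every ideal of $Q'/p$. So its cofiber is a flat module in degree zero. Since $\FL_{Q'}$ is connective, it is flat over $Q'/^Lp$.

An element of $I\setminus\n^2$ belongs to a minimal system of generators of $I$. By induction on the number of generators, we may therefore assume that $I\subseteq\n^2$. Then (3) and Lemma \ref{lem:fiber} (2) give $I=\n I$. Hence $I=0$, and (1) and (2) hold.

For the last assertion, take $Q$ to be a localization of $V[X_1,\dots,X_r]$, where $V$ is the valuation ring. This polynomial ring is coherent of weak dimension at most $r+1$ (\cite[Chapter 7]{Gla89}), so $Q$ is coherent and regular. The complex $\FL_Q$ is flat by Theorem \ref{thm:mao}, (P4) and (P2).
\end{proof}

\section{Two examples and a question on coherent rings}

We end by showing that both finiteness conditions in Theorem \ref{thm:intro2} are needed. The first example is due to Gabber and is recorded in \cite{Bha}. In it, $R$ is $F$-finite and $\FL_R\simeq0$, but there is no perfectoid cover.

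\begin{example}
Let $B_i$ be the quotient of $\Fp[x_{i,j}^{1/p^\infty}\mid1\le j\le2^i]$ by the ideal $I_i$ generated by the $x_{i,j}$. Let $R$ be the colimit of the $B_i$ along the maps $x_{i,j}\mapsto x_{i+1,2j-1}x_{i+1,2j}$. This ring is local and semiperfect. We have $\mathbb L_{B_i/\Fp}\simeq I_i/I_i^2[1]$, and the transition maps are zero. So $\FL_R\simeq0$. The element $x_{0,1}^{1/p}$ is nonzero and nilpotent, so $R$ has no faithfully flat map to a perfect ring.
\end{example}

In the second example, $R$ has a perfectoid cover, but $\FL_R$ is not flat. It also shows that a flat Frobenius map does not force the module of K\"ahler differentials to be flat.

\begin{example}
Let $V=\Fp[t^{1/p^\infty}]$ and $\n=(t^{1/p^\infty})$. Consider the subring
\[A=V[ab]+\n[a,b]\subseteq V[a,b].\]
The $A$-module $A^{1/p}$ is the direct sum of its intersections with the modules $a^{i/p}b^{j/p}V[a,b]$ for $0\le i,j<p$. If $i=j$, the intersection is the free module $(ab)^{i/p}A$. If $i\ne j$, it is isomorphic to $\n[a,b]=\bigcup_et^{1/p^e}A$, which is flat. So the Frobenius map of $A$ is faithfully flat.

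Let $I$ be the kernel of the map $A\to V$ given by $a,b\mapsto0$, and let $R$ be the localization of $A$ at the maximal ideal $\n+I$. Then $R\to R_{\mathrm{perf}}$ is a perfectoid cover. On the other hand, $\Omega_{A/\Fp}\otimes_AV\cong I/I^2$. The part of $I/I^2$ of bidegree $(1,1)$ in $(a,b)$ is
\[Vab/(\n a\cdot\n b)\cong V/\n,\]
which is not flat over $V_\n$. Thus $\Omega_{R/\Fp}$ is not flat. Since the Frobenius map is faithfully flat, $F\Omega_R\cong F^*\Omega_{R/\Fp}$ is not flat either.
\end{example}

Neither ring is coherent. In the first, the annihilator of $x_{0,1}^{1/p}$ is a nonzero proper idempotent ideal, and in the second the same is true of $(tR:ta)=\n R$. Such an ideal of a local ring is not finitely generated. The examples therefore leave open the following question.

\begin{question}
Let $R$ be an arbitrary coherent local ring of residue characteristic $p$. Is $R$ regular if and only if $\FL_R$ is flat over $R/^Lp$?
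\end{question}

The answer is positive for noetherian rings by Theorem \ref{thm:mao}. It is positive for the rings of Theorem \ref{thm:val}, and, by Theorem \ref{thm:main}, whenever $R/p$ is finite-dimensional with finitely presented Frobenius map. The ``only if'' part holds whenever $R/p$ is $F$-finite.

\end{document}
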